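\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof for the Discounted Factoring Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice names an integer, Bob tries to factor it, and each player's payoff shrinks with every step that player computes. Fortnow and Santhanam showed that the equilibria of this game reflect the average-case complexity of Factoring. If Factoring is easy on every linear-time samplable distribution, then a sufficiently patient Bob wins in equilibrium. If it is hard on one such distribution, then there is an equilibrium in which Alice wins.

We give a short, direct proof of both statements, allowing mixed strategies. Each comes down to a single inequality between payoffs. A separate argument closes the gap between the two complexity assumptions, so that the correspondence becomes an exact equivalence.
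\end{abstract}

\section{Introduction}

Classical game theory does not charge a player for thinking. This leads to poor predictions when good moves exist but are hard to find, and theories of bounded rationality try to do better. Fortnow and Santhanam~\cite{FS} proposed one in which the players choose probabilistic Turing machines, and every step of computation multiplies a player's payoff by a discount factor. A pair of strategies is a \emph{uniform equilibrium} if no fixed deviation remains profitable as the discount rates go to zero.

This model mentions neither input lengths nor polynomial time. The main result of~\cite{FS} is that its equilibria nevertheless detect whether Factoring is feasible. In this paper we give a simpler proof of that result.

\subsection{The Factoring Game}

Alice sends an integer to Bob, who wins if he replies with its prime factorization. Before discounting, the winner gets 2 and the loser gets 1. Alice's discount rate is $\epsilon$ and Bob's is $\epsilon^c$. The theorem has two halves. If Factoring is easy on average, then for all large $c$ the only equilibrium payoff is $(1,2)$. If Factoring is hard on average, then $(2,1)$ is an equilibrium payoff for every $c\geq 1$.

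Our proof of both halves uses the fact that discounting sets a deadline. A player with rate $\rho$ who computes for more than $1/\rho$ steps gets at most $2/e<3/4$, which is worse than losing at once.

Suppose Factoring is easy. At negligible cost, Bob can try a fast factoring routine, check its answer, and fall back on his equilibrium strategy if the check fails. So in equilibrium Alice averages at most 1 on the plays where the routine succeeds. On almost all other plays she has missed her deadline. Since she can always secure 1, the success probability $g$ of the routine satisfies, up to vanishing terms,
\[
1\;\leq\;\text{Alice's payoff}\;\leq\; g+\tfrac34(1-g).
\]
This forces $g\to1$ and determines both payoffs.

Suppose instead that Factoring is hard, and let Alice play a hard instance. Bob then gets at most $1+p$, where $p$ is his chance of factoring it by his deadline, and hardness gives $p\to0$.

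\subsection{Further Discussion of the Proof}

We keep several ingredients of~\cite{FS}: the form of the two equilibria, padding by powers of two, the bound $2/e$ for a slow Alice, her option of playing a constant, and the idea of letting Bob switch between a factoring algorithm and his old strategy.

In the easy case, the original Bob switches according to the \emph{length} of Alice's number. The analysis is by contradiction, with an averaging argument and a sampler that restarts Alice's strategy repeatedly. Our Bob switches according to whether the routine has \emph{succeeded}. The deviation then loses essentially nothing on any play, and the inequality above replaces that analysis. In the hard case, the original proof applies Markov's inequality twice, sorts computation paths into three classes, and amplifies the resulting algorithm. The bound $1+p$ makes these steps unnecessary.

The proof also settles some points that~\cite{FS} leaves untreated. The hypothesis of the easy case lets the exponent of the factoring algorithm depend on the distribution, whereas one threshold for $c$ must serve for all equilibria. The weights of a mixed strategy need not be computable, so a sampler may be unable to simulate it. Finally, the players' machines are told both discount rates, whereas samplers and factoring algorithms are not. We handle all three points by enumerating machines and their inputs.

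Our subject is Theorems 1 and 3 of~\cite{FS}, which keep their numbers here. We do not use or reprove the two fixed-exponent lemmas of that paper, and we do not treat its results on general games. The only nontrivial result we import is polynomial-time primality testing, which is used to check answers.

\subsection{Related Work}

The Factoring game is due to Ben-Sasson, Kalai and Kalai~\cite{BKK}, who studied games in which strategies carry costs. Halpern and Pass~\cite{HP} developed a general theory of games between machines with costly computation. Discounting by computation time first appears in Fortnow's work on program equilibria~\cite{Fortnow}. Halpern, Pass and Reichman~\cite{HPR} showed that when players are instead restricted to polynomial time, equilibria can fail to exist if there are sufficiently strong one-way functions. We know of no earlier proof of the theorem considered here other than the one in~\cite{FS}.

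Two of our tools are classical. Combining all machines into one by enumeration and padding is Levin's idea, familiar from universal search and the universal one-way function~\cite{Levin73,Levin87}. Section~\ref{exactsec}, which the main proof does not need, adapts Yao's amplification of weak one-way functions~\cite{Yao}; see also~\cite[Section 2.3]{Goldreich}.

\section{Preliminaries}

Machines are probabilistic multitape Turing machines, with a separate tape for each input. Integers are written in binary. Let $M_i$ be the machine whose transition table is encoded by the integer $i$, or a trivial machine if $i$ encodes none. For $i<n$, straightforward simulation runs $M_i$ for $n$ steps on inputs of $O(n)$ bits in time $O(n^3)$.

To \emph{factor} an integer $x\geq2$ is to list its prime factors with multiplicity. Primality is decidable in deterministic polynomial time~\cite{AKS}, so a proposed list can be checked in polynomial time. To \emph{pad} $x$ to $\ell$ bits is to multiply it by the power of two that makes it exactly $\ell$ bits long.

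A \emph{linear-time samplable distribution} $D$ is a sequence of distributions $D_\ell$ on $\ell$-bit integers, $\ell\geq2$, such that some machine, given $1^\ell$, samples $D_\ell$ in time $O(\ell)$. The two hypotheses of~\cite{FS} are as follows.
\begin{itemize}
\item Factoring is \emph{easy on average} if for every such $D$, some probabilistic polynomial-time algorithm factors a sample of $D_\ell$ with probability $1-o(1)$.
\item Factoring is \emph{hard on average} if for some such $D$, every probabilistic polynomial-time algorithm factors a sample of $D_\ell$ with probability $o(1)$. Equivalently, none succeeds with probability $\Omega(1)$ on infinitely many lengths.
\end{itemize}

For a random variable $Z$ and an event $G$, we write $\E[Z;G]$ for $\E[Z\cdot\mathbf{1}_G]$.

\section{The Model}

We recall the model of~\cite{FS} in the case of the Factoring game. Fix a real number $c\geq1$. For $0<\epsilon<1$ put
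\[
\delta=\epsilon^c,\qquad n=\lceil 1/\epsilon\rceil,\qquad m=\lceil 1/\delta\rceil .
\]
In the $(\epsilon,\epsilon^c)$-discounted game, Alice's machine gets $(n,m)$ and outputs an integer $x\geq2$. An ill-formed output is read as 2. Bob's machine gets $(n,m,x)$. He wins if he factors $x$, and otherwise Alice wins. If Alice never halts, Bob is run with a blank in place of $x$ and counts as the winner.

The winner's prize is 2 and the loser's is 1. Alice's payoff $X$ is her prize times $(1-\epsilon)^t$, where $t$ is her running time. Bob's payoff $Y$ is his prize times $(1-\delta)^{t'}$, where $t'$ is his. A player who never halts gets 0. Thus $X+Y\leq3$ on every play.

A \emph{strategy} is a probability distribution over machines that does not depend on $\epsilon$. For a pair of strategies $(S,T)$, let $u_1(S,T)=\E X$ and $u_2(S,T)=\E Y$. The pair is a \emph{uniform equilibrium} if for all machines $M'$ and $N'$, as $\epsilon\to0$,
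\[
u_1(M',T)\leq u_1(S,T)+o(1)\qquad\text{and}\qquad u_2(S,N')\leq u_2(S,T)+o(1).
\]
If in addition $(u_1(S,T),u_2(S,T))$ converges, its limit is called a \emph{uniform equilibrium payoff}.

We use two elementary facts.

\paragraph{Deadlines.} If Alice does not halt within $n$ steps, or Bob within $m$ steps, then that player's payoff is at most $2/e<3/4$. On the other hand, $o(1/\epsilon)$ steps for Alice, or $o(1/\delta)$ steps for Bob, cost only a factor $1-o(1)$. Both claims follow from $1-\rho t\leq(1-\rho)^t\leq e^{-\rho t}$.

\paragraph{Mixing.} If a uniformly bounded quantity tends to 0 for each machine, then so does its average under any strategy, since all but an arbitrarily small part of the weight lies on finitely many machines. Applied to the positive part of the gain from deviating, this shows that the equilibrium inequalities also hold for mixed deviations.

\section{The Factoring Game}

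We begin with the case that favors Bob.

\begin{theorem}[\cite{FS}]\label{easy}
If Factoring is easy on average, then for all sufficiently large $c$ the $(\epsilon,\epsilon^c)$-discounted Factoring game has exactly one uniform equilibrium payoff, namely $(1,2)$.
\end{theorem}

The hypothesis enters only through the following lemma, which provides one algorithm that works against every Alice who meets her deadline. By a \emph{routine} we mean a machine that, given $(n,x)$, either factors $x$ or reports failure, in time polynomial in $n$ however long $x$ is.

\begin{lemma}\label{routine}
If Factoring is easy on average, then there is a routine $F$ with the following property. For each $c\geq1$ there is a sequence of values $\epsilon\to0$ along which, for every machine $M$,
\begin{equation}\label{cover}
\Pr[\,M(n,m)\text{ halts within $n$ steps and $F$ fails on its output}\,]\to0 .
\end{equation}
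\end{lemma}

\begin{proof}
We let the length of a sample name both a machine and its input. A length $\ell\geq 2$ has at most one representation
\[
\ell=n^3+in+k,\qquad 0\leq i,k<n .
\]
To sample $D_\ell$, find this representation and run $M_i(n,2^k)$ for $n$ steps. If it halts, pad its output to $\ell$ bits. If it does not, or if $\ell$ has no representation, output $2^{\ell-1}$. This takes time $O(\ell)$, so some polynomial-time algorithm $A$ fails to factor a sample of $D_\ell$ with probability only $\eta(\ell)\to0$.

If $x$ has at most $n$ bits, $F(n,x)$ runs $A$ on $2^jx$ for each $0\leq j\leq2n^3$ and deletes $j$ twos from the answer. It outputs any resulting list that is the prime factorization of $x$. In all other cases it reports failure.

Given $c$, take $\epsilon=2^{-k/c}$ for $k=1,2,\dots$, so that $m=2^k$ and $n=\lceil2^{k/c}\rceil$. Let $M=M_i$. For large $k$ we have $i,k<n$, and one of the paddings that $F$ tries has length $n^3+in+k$. The probability in~\eqref{cover} is then at most $\eta(n^3+in+k)$, which tends to 0.
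\end{proof}

\begin{proof}[Proof of Theorem~\ref{easy}]
If Alice outputs 2 and Bob uses trial division, the payoffs tend to $(1,2)$. This is a uniform equilibrium, because Alice can never win against this Bob, and Bob can never get more than 2.

For uniqueness, let the routine $F$ of Lemma~\ref{routine} run in time $O(n^d)$, where $d\geq1$, and let $c>d$. Take any uniform equilibrium $(S,T)$ whose payoffs converge. We may compute their limit along the sequence given by the lemma. Alongside a play of $(S,T)$, run $F$ on Alice's number with independent coins. Let $G$ be the event that Alice halts and $F$ succeeds, and let $g=\Pr[G]$.

Bob could run $F$ first, output its answer if it succeeds, and otherwise rewind his inputs and play $T$ on fresh work tapes. The extra $O(n^d)=o(1/\delta)$ steps cost a factor $1-o(1)$, so he would earn at least $2g+\E[Y;\overline G]-o(1)$. This cannot beat $\E Y$ by more than $o(1)$, and therefore
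\begin{equation}\label{bob}
\E[Y;G]\geq2g-o(1).
\end{equation}
Since $X+Y\leq3$, it follows that $\E[X;G]\leq g+o(1)$.

By~\eqref{cover} and mixing, the probability that $G$ fails although Alice meets her deadline is $o(1)$. Hence $\E[X;\overline G]\leq\frac34(1-g)+o(1)$. As Alice could earn $1-o(1)$ by outputting 2, we obtain
\[
1-o(1)\;\leq\;\E X\;\leq\;g+\tfrac34(1-g)+o(1).
\]
Thus $g\to1$ and $\E X\to1$, and~\eqref{bob} gives $\E Y\to2$.
\end{proof}

We turn to the case that favors Alice. Here it is Bob's deadline that matters.

\begin{theorem}[\cite{FS}]\label{hard}
If Factoring is hard on average, then for every $c\geq1$ the pair $(2,1)$ is a uniform equilibrium payoff of the $(\epsilon,\epsilon^c)$-discounted Factoring game.
\end{theorem}

\begin{proof}
Let $D$ be a hard distribution. Alice's machine $M$ outputs a sample of $D_\ell$, where $\ell=\lceil\sqrt n\,\rceil$, and Bob halts at once. Alice takes $O(\sqrt n)=o(1/\epsilon)$ steps, so the payoffs tend to $(2,1)$ and she has nothing to gain by deviating.

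Suppose Bob deviates to a machine $N'$, and let $p$ be the probability that it factors Alice's number within $m$ steps. On every other play he loses or misses his deadline, so
\[
u_2(M,N')\leq1+p .
\]
Both $n$ and $m$ are at most $L=\ell^{2\lceil c\rceil}$. Consider the algorithm that, given an $\ell$-bit integer $x$, runs $N'(n',m',x)$ for $L$ steps for all $n',m'\leq L$, and outputs any correct factorization that it sees. It takes polynomial time and succeeds on $D_\ell$ with probability at least $p$. Since $D$ is hard and $\ell\to\infty$ as $\epsilon\to0$, we have $p\to0$. So Bob has nothing to gain either.
\end{proof}

This completes the proof of the Fortnow--Santhanam theorem.

\section{An Exact Correspondence}\label{exactsec}

The hypotheses of Theorems~\ref{easy} and~\ref{hard} are not negations of each other. If Factoring is not hard on average, we are promised only constant success probability, and only on infinitely many lengths. We show that this is already enough for Bob. The game-theoretic argument is unchanged, and only the routine has to be rebuilt.

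\begin{theorem}\label{exact}
The conclusion of Theorem~\ref{easy} holds whenever Factoring is not hard on average. Consequently, $(2,1)$ is a uniform equilibrium payoff for every $c\geq1$ if and only if Factoring is hard on average.
\end{theorem}

\begin{proof}
The second claim follows from the first and Theorem~\ref{hard}. For the first, it suffices to construct a routine with the property stated in Lemma~\ref{routine}.

For a power of two $s\geq2$, define a distribution $\mu_s$ as follows. Choose $i,n,k$ independently and uniformly from $\{0,\dots,s-1\}$ and run $M_i(n,2^k)$ for $n$ steps. Return its output if it halts, and 2 otherwise. Put $r=s^4$. For $s^{10}\leq\ell<(2s)^{10}$, let $D_\ell$ be the product of $r$ independent samples of $\mu_s$, padded to $\ell$ bits. For $\ell<2^{10}$, let $D_\ell$ be the constant $2^{\ell-1}$. The product has at most $s^5$ bits and can be generated in time $O(s^{10})$, so $D$ is linear-time samplable. As $D$ is not hard, some polynomial-time algorithm $A$ succeeds on $D_\ell$ with probability at least a constant $\gamma>0$ for all $\ell$ in an infinite set $\Lambda$.

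An \emph{$\ell$-trial} on an integer $x$ of at most $s$ bits multiplies $x$ by $r-1$ fresh samples of $\mu_s$, pads the product to $\ell$ bits, and runs $A$. If $A$ succeeds, we can factor $x$ by dividing it by the primes in the answer. Call $x$ \emph{bad} for $\ell$ if $A$ succeeds in this trial with probability less than $r^{-2}$, and let $\beta$ be the $\mu_s$-probability of the bad integers. When $A$ succeeds on $D_\ell$, either none of the $r$ samples is bad, or $A$ succeeds with the $j$th sample bad for some $j$. So for $\ell\in\Lambda$,
\[
\gamma\leq(1-\beta)^r+r\cdot r^{-2}\leq e^{-\beta r}+1/r ,
\]
which gives $\beta=O(1/r)=O(s^{-4})$.

The routine $F(n,x)$ fails unless $x$ has at most $n$ bits. Otherwise it takes the power of two $s$ with $s/2\leq n<s$, makes $r^3$ independent $\ell$-trials for every $\ell$ with $s^{10}\leq\ell<(2s)^{10}$, and outputs any correct factorization of $x$ that it finds. This takes time polynomial in $n$. If there is such an $\ell$ for which $x$ is not bad, then $F$ fails with probability at most $(1-r^{-2})^{r^3}\leq e^{-r}$.

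Now fix $c\geq1$. The integers $\lceil2^{k/c}\rceil$, $k\geq0$, start at 1, are unbounded, and at most double at each step, so every interval $[s/2,s)$ contains one. For each large $\ell\in\Lambda$, with its associated $s$, choose such a $k$ and put $\epsilon=2^{-k/c}$. Then $s/2\leq n<s$ and $m=2^k$, and $\epsilon\to0$ as $\ell\to\infty$. For a fixed machine $M_i$ we eventually have $i,k<s$, and then $\mu_s$ selects the triple $(i,n,k)$ with probability $s^{-3}$. Hence $M_i(n,m)$ halts within $n$ steps with an output that is bad for $\ell$ with probability at most $s^3\beta=O(1/s)$. The probability in~\eqref{cover} is therefore at most $O(1/s)+e^{-r}$, which tends to 0.
\end{proof}

\end{document}
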